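\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\Z{{\mathbb Z}}
\def\L{{\mathbb L}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\H{{\mathbf H}}
\def\k{\Bbbk}
\def\m{{\mathfrak m}}
\def\I{{\mathcal I}}
\def\OO{{\mathcal O}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\lin}{lin}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Triple points distinguish $\k$-configurations in $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

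\begin{abstract}
Let $\X \subseteq \P^n$ be a finite set of points of regularity
$d \geq 2$, and let $m\X$ denote the fat points of multiplicity $m$
supported on $\X$. We prove that, for every $m \geq 3$, the first
difference $\Delta \H_{m\X}(md-1)$ of the Hilbert function is the
number of lines containing $d$ points of $\X$. Galetto, Shin, and Van
Tuyl obtained this formula for $\k$-configurations in $\P^2$, with a
bound on $m$ that can grow with $d$. We show further that these lines
determine $\H_{m\X}(t)$ for all $t \geq md-(m+1)/2$, and that this
range is sharp. We also find the optimal bound on $m$ for every type
of $\k$-configuration in $\P^n$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The $\k$-configurations of Roberts and Roitman \cite{RR} are sets of
points in the plane built up one line at a time. Harima \cite{H}
carried the construction to $\P^3$, and Geramita, Harima, and Shin
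\cite{GHS:1,GHS:2} to $\P^n$, where it takes the following form.

\begin{defn}\label{kdefn}
A \emph{$1$-type vector} is $\T=(d)$ with $d \geq 1$. We put
$\alpha(\T)=\sigma(\T)=d$, and a $\k$-configuration of type $\T$ is a
set of $d$ points in $\P^1$.

For $n \geq 2$, an \emph{$n$-type vector} is a list
$\T=(\T_1,\ldots,\T_a)$ of $(n-1)$-type vectors with
$\sigma(\T_i)<\alpha(\T_{i+1})$ for $i<a$. We put $\alpha(\T)=a$ and
$\sigma(\T)=\sigma(\T_a)$. A \emph{$\k$-configuration of type $\T$} is
a set $\X=\X_1\cup\cdots\cup\X_a \subseteq \P^n$ for which there are
distinct hyperplanes $\HH_1,\ldots,\HH_a$ such that:
\begin{enumerate}
\item $\X_i$ is a $\k$-configuration of type $\T_i$ in $\HH_i$, and
\item $\HH_i \cap \X_j=\varnothing$ whenever $j<i$.
\end{enumerate}
\end{defn}

\noindent
Thus a $2$-type vector is a sequence $(d_1,\ldots,d_s)$ with
$1\leq d_1<\cdots<d_s$. Starting from an $n$-type vector $\T$ and
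passing to the last entry $n-2$ times, we reach a $2$-type vector
$(d_1,\ldots,d_s)$, which we call the \emph{top} of $\T$. We have
$\sigma(\T)=d_s$.

The type of a $\k$-configuration $\X$ fixes its Hilbert function and
graded Betti numbers \cite{RR,GHS:2}, but not the number $r$ of lines
containing $d_s$ of its points. Galetto, Shin, and Van Tuyl
\cite[Theorem 1.2]{GSV} discovered that in $\P^2$ this number can be
read from the fat points $m\X$. For $d_s\geq 2$ they proved that
\begin{equation}\label{count}
\Delta\H_{m\X}(md_s-1)=r,
\end{equation}
provided that $m\geq 2$ when $d_s>s$, and $m \geq s+1$ when $d_s=s$.
They pointed out that the bound $s+1$ might be lowered
\cite[Remark 4.8]{GSV}. They also asked whether a similar formula holds
in $\P^n$, where the bounds of Cooper, Harbourne, and Teitler
\cite{CHT} that they used are less precise \cite[Remark 5.5]{GSV}.

We settle both questions. It turns out that the only relevant property
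of a $\k$-configuration is that its ideal has Castelnuovo--Mumford
regularity $d_s$, so our result applies to every finite set of points.
A line containing exactly $d$ points of $\X$ will be called a
\emph{$d$-line}.

\begin{thm}\label{maintheorem}
Let $n,d\geq 2$, let $\X\subseteq\P^n$ be a finite set with
$\reg I_\X\leq d$, and let $r$ be the number of $d$-lines of $\X$. Then
\[
\Delta\H_{m\X}(md-1)=r \qquad\text{for all } m\geq 3.
\]
More generally, for all $e\geq 1$ and $m\geq 2e+1$,
\begin{equation}\label{general}
\Delta\H_{m\X}(md-e)=r\binom{n-1+\lfloor (e-1)/(d-1)\rfloor}{n-1}.
\end{equation}
If $d\geq 3$ and $2d-1$ points of $\X$ lie on a smooth conic, then
\eqref{general} fails for $m=2e$.
\end{thm}

We deduce this from a statement about arbitrary multiplicities. For a
fat point scheme $\Z$, write $\delta_\Z(t)=\deg\Z-\H_\Z(t)$, and let
$\Z_\L$ consist of those fat points of $\Z$ that are supported on the
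line $\L$. We also write $x_+=\max(x,0)$.

\begin{thm}\label{decomposition}
Let $\X$ be as in Theorem \ref{maintheorem}, let $m \geq 1$, and let
$\Z=\sum_{P\in\X}m_PP$ with $0\leq m_P\leq m$. For every integer
$t\geq md-(m+1)/2$,
\[
\delta_\Z(t)=\sum_{\L}\delta_{\Z_\L}(t)
=\sum_{\L}\sum_{b=0}^{m-1}\binom{n-2+b}{b}
\Big(\sum_{P\in\X\cap\L}(m_P-b)_+-(t-b+1)\Big)_+,
\]
where $\L$ runs over the $d$-lines of $\X$.
\end{thm}

For $\k$-configurations, we obtain the exact threshold for each type.

\begin{thm}\label{optimal}
Let $\T$ be an $n$-type vector, $n \geq 2$, with top $(d_1,\ldots,d_s)$
and $d_s\geq 2$. Let $m_0$ be the least positive integer such that
\eqref{count} holds for all $m\geq m_0$ and all $\k$-configurations of
type $\T$. Then
\[
m_0=\begin{cases}
1 & \text{if $s=1$ or $d_{s-1}<d_s-1$,}\\
3 & \text{if $d_s=s\geq 3$,}\\
2 & \text{otherwise.}
\end{cases}
\]
\end{thm}

Several earlier results are close to ours. The vanishing
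$\delta_{m\X}(md-1)=0$ follows from the bound
$\reg I_\X^m\leq m\reg I_\X$ of Chandler \cite{C} and of Geramita,
Gimigliano, and Pitteloud \cite{GGP}; our theorems concern the degrees
below $md-1$. In the plane, Davis and Geramita \cite{DG} showed that
$d$-lines are the only obstruction to embedding the blow-up at $\X$ by
the curves of degree $d$ through $\X$. For general points, Brambilla,
Dumitrescu, and Postinghel \cite{BDP} studied how linear subspaces
contribute to $\delta_\Z$. Finally, we borrow from Catalisano, Trung,
and Valla \cite{CTV} and from \cite[Theorem 4.7]{GSV} the idea of
building forms with a prescribed initial term at one point.

The paper is organized as follows. Section 2 interprets
$\delta_\Z(t)$ as the dimension of a space of relations and describes
how the $d$-lines meet. In Section 3 we show that relations coming from
different $d$-lines are independent, and that a conic can give a
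further relation. In Section 4 we show that there are no further
relations in the range of Theorem \ref{decomposition}, and we prove
Theorems \ref{maintheorem} and \ref{decomposition}. Section 5 contains
the proof of Theorem \ref{optimal}. We end with applications to the
regularity of symbolic powers and to a question of Geramita, Migliore,
and Sabourin \cite{GMS}.


\section{Background results}\label{sec:background}

We work in $R=\k[x_0,\ldots,x_n]$, where $n\geq 2$ and $\k$ is an
algebraically closed field of any characteristic.

\subsection{Fat points and their relations}
Let $\X\subseteq\P^n$ be a nonempty finite set. The fat point scheme
$\Z=\sum_{P\in\X}m_PP$ is defined by $I_\Z=\bigcap_P I_P^{m_P}$, and we
write $\Z = m\X$ when all $m_P$ equal $m$. Its Hilbert function is
$\H_\Z(t)=\dim_\k (R/I_\Z)_t$, and
$\Delta\H_\Z(t)=\H_\Z(t)-\H_\Z(t-1)$. If $\I_\Z$ is the ideal sheaf,
then $\delta_\Z(t)=h^1(\I_\Z(t))$. The regularity of $I_\Z$ is one more
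than the least $t$ with $\delta_\Z(t)=0$.

We may assume that $x_0$ vanishes at no point of $\X$. Setting $x_0=1$
identifies $R_t$ with the space $A_{\leq t}$ of polynomials of degree
at most $t$ in $A=\k[x_1,\ldots,x_n]$. This space is preserved by
affine changes of coordinates. If $\m_P\subseteq A$ is the maximal
ideal of $P$, then $\delta_\Z(t)$ is the dimension of the cokernel of
the evaluation map
\begin{equation}\label{evaluation}
A_{\leq t}\longrightarrow \bigoplus_{P\in\X}A/\m_P^{m_P}.
\end{equation}

A \emph{relation of degree $t$} on $\Z$ is a family
$\varphi=(\varphi_P)_{P\in\X}$ of linear functionals on $A$ such that
\[
\varphi_P(\m_P^{m_P})=0 \ \text{ for all } P,
\qquad\text{and}\qquad
\sum_{P}\varphi_P(F)=0 \ \text{ for all } F\in A_{\leq t}.
\]
The relations form the annihilator $\Rel_t(\Z)$ of the image of
\eqref{evaluation}, so $\dim_\k\Rel_t(\Z)=\delta_\Z(t)$. Lowering the
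multiplicities replaces $\Rel_t(\Z)$ by a subspace. The \emph{order} of
a nonzero $\varphi_P$ is the largest $j$ with $\varphi_P(\m_P^j)\neq 0$.

The case of collinear points is a standard computation.

\begin{lem}\label{collinear}
Suppose that $\Z=\sum m_PP$ is supported on a line, that $m_P\leq m$
for all $P$, and that $t\geq m-1$. Then
\[
\delta_\Z(t)=\sum_{b=0}^{m-1}\binom{n-2+b}{b}
\Big(\sum_{P}(m_P-b)_+-(t-b+1)\Big)_+ .
\]
\end{lem}

\begin{proof}
Take the line to be the $x_1$-axis, and write
$A=\bigoplus_\nu\nu\,\k[x_1]$, where $\nu$ runs over the monomials in
$x_2,\ldots,x_n$. The map \eqref{evaluation} splits accordingly. If
$\deg\nu=b\geq m$, the target of the corresponding summand is zero. If
$b<m$, the summand is the reduction of polynomials in $x_1$ of degree
at most $t-b$ modulo $\prod_P(x_1-x_1(P))^{(m_P-b)_+}$, and this map
has maximal rank. There are $\binom{n-2+b}{b}$ monomials $\nu$ of
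degree $b$.
\end{proof}

Recall that a coherent sheaf $\mathcal F$ on $\P^n$ is
\emph{$p$-regular} if $H^i(\mathcal F(p-i))=0$ for all $i>0$, and that
it is then also $(p+1)$-regular. We need the following result.

\begin{thm}[Sidman {\cite[Proposition 1.7]{S}}]\label{sidman}
Let $\I$ and $\mathcal J$ be ideal sheaves on $\P^n$ whose zero sets
meet in dimension at most one. If $\I$ is $p$-regular and $\mathcal J$
is $q$-regular, then $\I\mathcal J$ is $(p+q)$-regular.
\end{thm}

\subsection{Properties of \texorpdfstring{$d$}{d}-lines}
From here to the end of Section 4, we fix $d\geq 2$ and assume that
$\reg I_\X\leq d$, that is, $\H_\X(d-1)=|\X|$. For each $P\in\X$ we can
therefore choose $f_P\in A_{\leq d-1}$ with
\[
f_P(P)=1,\qquad f_P(Q)=0\ \text{ for } Q\in\X\setminus\{P\}.
\]
We abbreviate $\X\cap\L$ to $\X_\L$. The next lemma is familiar in the
plane from interpolation theory, where $d$-lines are called maximal
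lines (see, e.g., \cite{HV}).

\begin{lem}\label{lines}
\leavevmode
\begin{enumerate}
\item[$(i)$] No line contains more than $d$ points of $\X$. If $\L$ is
a $d$-line and $Q\in\X\setminus\L$, then $f_Q$ vanishes on $\L$.
\item[$(ii)$] Two distinct $d$-lines of $\P^n$ can meet only at a point
of $\X$.
\item[$(iii)$] The $d$-lines through a point $P\in\X$ have linearly
independent directions.
\end{enumerate}
\end{lem}

\begin{proof}
A form of degree $d-1$ with $d$ zeros on a line vanishes on that line.
This gives $(i)$.

$(ii)$ Suppose that $\L$ and $\L'$ meet at $O\notin\X$, and take
$Q\in\X_\L$. The form of degree $d-1$ corresponding to $f_Q$ vanishes
on $\L'$, hence at $O$. It also vanishes at the $d-1$ points of
$\X_\L\setminus\{Q\}$. So it vanishes on $\L$, contrary to $f_Q(Q)=1$.

$(iii)$ Let $\L_1,\ldots,\L_\rho$ be these lines, and pick
$Q_i\in\X_{\L_i}\setminus\{P\}$. Then $f_{Q_i}$ vanishes on $\L_j$ for
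$j\neq i$. Its restriction to $\L_i$ is nonzero and has $d-1$ distinct
roots, so $P$ is a simple root. Hence the linear part of $f_{Q_i}$ at
$P$ is nonzero on the direction of $\L_j$ if and only if $j=i$.
\end{proof}

By $(iii)$, we can choose affine coordinates in which $P$ is the origin
and the $d$-lines $\L_1,\ldots,\L_\rho$ through $P$ are the
$x_1,\ldots,x_\rho$-axes, where $0\leq\rho\leq n$. We call such
coordinates \emph{adapted to $P$}. In these coordinates, the ideal of
$\{P\}\cup\L_1\cup\cdots\cup\L_\rho$ in $A$ is
\[
K_P=\langle x_ix_j \mid i<j\leq\rho\rangle+\langle x_i\mid i>\rho\rangle .
\]

\begin{lem}\label{regular}
Let $\Lambda$ be the union of $\X$ and all of its $d$-lines, with the
reduced structure. Then $\I_\Lambda^c$ is $c(d+1)$-regular for every
$c\geq 0$.
\end{lem}

\begin{proof}
By Theorem \ref{sidman} it is enough to treat $c=1$. Restriction to the
$d$-lines gives a sequence
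\[
0\to\I_\Lambda\to\I_\X\to\bigoplus_\L\OO_\L(-d)\to 0.
\]
The map on the right is surjective away from $\X$ by Lemma \ref{lines}
$(ii)$. It is surjective at $P\in\X$ because, in adapted coordinates,
$\m_P$ maps onto $\bigoplus_{i\leq\rho}x_i\k[x_i]$. So the sequence is
exact.

Since $\I_\X$ is $d$-regular, the long exact sequence gives
$H^i(\I_\Lambda(d+1-i))=0$ for $i\geq 2$. For $i=1$, we need
$H^0(\I_\X(d))\to\bigoplus_\L H^0(\OO_\L)$ to be surjective. Given
$\L$, choose $P\in\X_\L$ and adapted coordinates with $\L=\L_1$. The
polynomial $x_1f_P$ vanishes on $\X$ and on every $d$-line other than
$\L$, but not on $\L$. Surjectivity follows.
\end{proof}


\section{The lower bound}\label{sec:lower}

In this section and the next, $m\geq 1$ and we write
\[
t=m(d-1)+u \qquad\text{with } u\geq 0.
\]
The inequality $t\geq md-(m+1)/2$ is then equivalent to $2u\geq m-1$.
We first show that the highest order terms of a relation on a $d$-line
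point along that line.

\begin{lem}\label{leading}
Assume that $2u\geq m-1$ or that $d\geq 3$. Let $\L$ be a $d$-line, and
let $\varphi\in\Rel_t(m\X_\L)$ be nonzero.
\begin{enumerate}
\item[$(i)$] We have $\varphi_P\neq 0$ for every $P\in\X_\L$.
\item[$(ii)$] Take coordinates in which $P\in\X_\L$ is the origin and
$\L$ is the $x_1$-axis, and let $j$ be the order of $\varphi_P$. If
$\mu$ is a monomial of degree $j$ with $\varphi_P(\mu)\neq 0$, then the
exponent of $x_1$ in $\mu$ is greater than $j/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be any point with $\varphi_P\neq 0$, and take coordinates, $j$,
and $\mu$ as in $(ii)$. Note that $j\leq m-1$. Write $\mu=x_1^a\nu$,
where $\nu$ is a monomial of degree $b=j-a$ in $x_2,\ldots,x_n$. Let
$S$ be the set of points $Q\neq P$ with $\varphi_Q\neq 0$, and put
\[
F=\mu\prod_{Q\in S}(x_1-x_1(Q))^{m-b}.
\]
Then $F\in\m_Q^m$ for all $Q\in S$, and $F$ is a nonzero multiple of
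$\mu$ modulo $\m_P^{j+1}$. Hence $\sum_Q\varphi_Q(F)\neq 0$, which
forces
\[
j+|S|(m-b)=\deg F\geq m(d-1)+u+1.
\]
This is impossible if $|S|\leq d-2$. So $|S|=d-1$, proving $(i)$. The
inequality now reads $a\geq u+1+(d-2)b$. If $d\geq 3$, we get $a>b$. If
$2u\geq m-1$, we get $2a>m-1\geq j$. In both cases $a>j/2$.
\end{proof}

As a consequence, relations on different lines cannot cancel.

\begin{thm}\label{independent}
Assume that $2u\geq m-1$ or that $d\geq 3$, and let $\Z=\sum m_PP$ with
$0\leq m_P\leq m$. For each $d$-line $\L$, let
$\varphi^\L\in\Rel_t(m\X_\L)$. If $\varphi=\sum_\L\varphi^\L$ belongs
to $\Rel_t(\Z)$, then $\varphi^\L\in\Rel_t(\Z_\L)$ for every $\L$. In
particular, the sum $\sum_\L\Rel_t(m\X_\L)$ is direct.
\end{thm}

\begin{proof}
Let $P$ be a point at which some $\varphi_P^\L$ is nonzero, and use
coordinates adapted to $P$. Let $j$ be the largest order of a nonzero
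$\varphi_P^{\L_i}$; say that it is attained for $i=1$. Choose a
monomial $\mu$ of degree $j$ with $\varphi_P^{\L_1}(\mu)\neq 0$. By
Lemma \ref{leading} $(ii)$, the exponent of $x_1$ in $\mu$ exceeds
$j/2$, so the exponent of any other $x_i$ is less than $j/2$.

For $i\neq 1$ we then have $\varphi_P^{\L_i}(\mu)=0$. This is clear if
$\varphi_P^{\L_i}$ is zero or has order less than $j$, and otherwise it
follows from Lemma \ref{leading} $(ii)$ applied to $\L_i$. Thus
$\varphi_P(\mu)\neq 0$, and so $j<m_P$. Therefore every
$\varphi_P^{\L}$ annihilates $\m_P^{m_P}$. For the last assertion, take
all $m_P=0$.
\end{proof}

The next result will show that the range of Theorem
\ref{decomposition} cannot be extended by even one degree.

\begin{cor}\label{conic}
Suppose that $d\geq 3$, and that a set $\Y$ of $2d-1$ points of $\X$
lies on a smooth conic $C$. Let $m\geq 2$, and let $t$ be the largest
integer less than $md-(m+1)/2$. Then
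\[
\delta_{m\X}(t)>\sum_\L\delta_{m\X_\L}(t).
\]
\end{cor}

\begin{proof}
Here $u=\lfloor m/2\rfloor-1\geq 0$ and $2t+1<m(2d-1)$. The fat point
scheme $m\Y$ meets $C$ in a divisor of degree $m(2d-1)$, whereas the
forms of degree $t$ restrict to a space of dimension $2t+1$ on $C$. So
there is a nonzero $\varphi\in\Rel_t(m\Y)\subseteq\Rel_t(m\X)$.

Suppose that $\varphi=\sum_\L\varphi^\L$ with
$\varphi^\L\in\Rel_t(m\X_\L)$. By Theorem \ref{independent}, each
$\varphi^\L$ is supported on $\Y\cap\L$, which has at most two points.
Since $d \geq 3$, Lemma \ref{leading} $(i)$ gives $\varphi^\L=0$ for
all $\L$, a contradiction. So $\Rel_t(m\X)$ strictly contains
$\bigoplus_\L\Rel_t(m\X_\L)$.
\end{proof}


\section{The upper bound}\label{sec:upper}

We now assume that $2u\geq m-1$, and we set $c=(m-1-u)_+$. We will use
the inequalities
\begin{equation}\label{numerics}
c\leq u,\qquad 2c\leq m-1,\qquad m-1-c\leq u,\qquad c(d+1)\leq t.
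\end{equation}
The first three are immediate, and the last holds because
$t\geq 2c(d-1)+c=c(2d-1)$.

The argument has two steps. We first solve, one point at a time, the
interpolation problems whose data lie in $K_P^c$. We then reduce to
this case by gluing along the $d$-lines.

\subsection{Step 1: Interpolation at one point}
Fix $P\in\X$ and coordinates adapted to $P$. Let $A_j$ be the space of
homogeneous polynomials of degree $j$ in $A$. The \emph{initial form}
of a nonzero polynomial is its nonzero homogeneous component of lowest
degree. Consider the vector space
\[
W=\{F\in K_P\cap A_{\leq 2d-1} \mid F\in\m_Q^2
\text{ for all } Q\in\X\setminus\{P\}\}.
\]
The following lemma is the key to the proof.

\begin{lem}\label{key}
Every monomial of degree $1$ or $2$ in $K_P$ is the initial form of an
element of $W$.
\end{lem}

\begin{proof}
For a monomial $q \in K_P$ of degree one, take $qf_P^2$.

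Let $J\subseteq A_2$ be the space of degree two components of elements
of $W\cap\m_P^2$. We must show that $J$ contains every quadratic
monomial of $K_P$. Write $\lin(h)$ for the linear part of $h\in\m_P$,
and put
\[
\ell_Q=\lin(f_Q)\ \text{ for } Q\in \X \setminus \{P\},\qquad
N=\{\lin(g)\mid g\in A_{\leq d-1},\ g|_\X=0\}.
\]
If $h\in\m_P\cap A_{\leq d-1}$, then $h-\sum_{Q\neq P}h(Q)f_Q$ vanishes
on $\X$. Hence
\begin{equation}\label{lagrange}
\lin(h)\equiv\sum_{Q\neq P}h(Q)\,\ell_Q \pmod N.
\end{equation}
We have two sources of elements of $J$.
\begin{enumerate}
\item[$(a)$] \emph{We have $N\cdot A_1\subseteq J$.} Indeed, if
$g\in A_{\leq d-1}$ vanishes on $\X$, then it vanishes on every
$d$-line. So $g\ell f_P\in W$ for each $\ell\in A_1$, and its degree
two component is $\lin(g)\ell$.
\item[$(b)$] \emph{If $Q,Q' \in \X$ and $P,Q,Q'$ are not collinear,
then $\ell_Q\ell_{Q'}\in J$.} Choose $h\in A_{\leq 1}$ with $h(P)=1$
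and $h(Q)=h(Q')=0$, and let $F=f_Qf_{Q'}h$. At each point of $\X$, at
least two of the three factors vanish. Each $d$-line through $P$ misses
$Q$ or $Q'$, so $F\in K_P$ by Lemma \ref{lines} $(i)$. Thus $F\in W$,
and its degree two component is $\ell_Q\ell_{Q'}$.
\end{enumerate}

Let $Q\in\X\setminus\{P\}$, and let $\mathbb M$ be the line through $P$
and $Q$. From \eqref{lagrange}, $(a)$, and $(b)$ we obtain
\begin{equation}\label{product}
\ell_Q\lin(h)\in J
\quad\text{for every $h\in A_{\leq d-1}$ that vanishes on $\X\cap\mathbb M$.}
\end{equation}
In particular, $\ell_Qz\in J$ for every $z\in A_1$ that vanishes on
$\mathbb M$. Suppose that $\mathbb M$ is not a $d$-line and that
$z\in A_1$ does not vanish on $\mathbb M$. Then
\[
h=\prod_{Q'\in\X\cap\mathbb M}(z-z(Q'))
\]
has degree at most $d-1$, and $\lin(h)$ is a nonzero multiple of $z$.
So \eqref{product} shows that $\ell_QA_1\subseteq J$ whenever
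$\mathbb M$ is not a $d$-line.

A quadratic monomial of $K_P$ can be written as $x_ix_j$, where
$i>\rho$ or $i\neq j$. By \eqref{lagrange} with $h=x_i$ and by $(a)$,
it suffices to show that $\ell_Qx_j\in J$ for every $Q \in \X$ with
$x_i(Q)\neq 0$. We have just seen this when the line through $P$ and
$Q$ is not a $d$-line. If it is a $d$-line, then $x_i(Q)\neq 0$ forces
it to be $\L_i$. In that case $i\leq\rho$, so $j\neq i$ and $x_j$
vanishes on the line. Again $\ell_Qx_j\in J$.
\end{proof}

Taking products of these polynomials gives the first step.

\begin{lem}\label{onepoint}
For every $G\in K_P^c$ there is an $F\in A_{\leq t}$ such that
$F\equiv G\pmod{\m_P^m}$ and $F\in\m_Q^m$ for all
$Q\in\X\setminus\{P\}$.
\end{lem}

\begin{proof}
Let $V$ be the space of all $F\in K_P^c\cap A_{\leq t}$ that lie in
$\m_Q^m$ for every $Q\in \X \setminus \{P\}$. We claim that each
monomial $\mu\in K_P^c$ of degree at most $m-1$ is the initial form of
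an element of $V$.

Write $\mu=q_1\cdots q_c\,\nu$, where the $q_i$ are monomials of degree
$1$ or $2$ in $K_P$ and the monomial $\nu$ has the least possible
degree. Either $\nu=1$ or all the $q_i$ are quadratic, since otherwise
we could move a variable from $\nu$ into a linear $q_i$. In the first
case $c+\deg\nu=c$, and in the second $c+\deg\nu\leq m-1-c$. So
$c+\deg\nu\leq u$ by \eqref{numerics}.

By Lemma \ref{key}, choose $F_i\in W$ with initial form $q_i$, and set
\[
F=F_1\cdots F_c\,f_P^{\,m-2c}\,\nu .
\]
This polynomial lies in $K_P^c$, has initial form $\mu$, and lies in
$\m_Q^m$ for $Q\neq P$. Moreover,
\[
\deg F\leq c(2d-1)+(m-2c)(d-1)+\deg\nu=m(d-1)+c+\deg\nu\leq t.
\]
This proves the claim.

Now $K_P^c$ is a monomial ideal. So if $G\in K_P^c\cap\m_P^j$ with
$j<m$, the claim lets us subtract an element of $V$ from $G$ and obtain
an element of $K_P^c\cap\m_P^{j+1}$. Repeating until we reach $\m_P^m$
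finishes the proof.
\end{proof}

\subsection{Step 2: Gluing along the lines}
We next show that an interpolation problem on $m\X$ is solvable as soon
as it is solvable on each $d$-line.

\begin{thm}\label{gluing}
Let $G_P\in A$ be given for each $P\in\X$. Suppose that for every
$d$-line $\L$ there is an $F_\L\in A_{\leq t}$ with
$F_\L\equiv G_P\pmod{\m_P^m}$ for all $P\in\X_\L$. Then there is an
$F\in A_{\leq t}$ with $F\equiv G_P\pmod{\m_P^m}$ for all $P\in\X$.
\end{thm}

\begin{proof}
If $c=0$, then $K_P^c=A$, and we only need to add up the polynomials
given by Lemma \ref{onepoint}. So assume that $c\geq 1$.

We begin by adjusting each $G_P$. In coordinates adapted to $P$, the
ideal of $\L_i$ is $\mathfrak p_i=\langle x_j\mid j\neq i\rangle$. For
$i\leq\rho$, let $D_i$ be the sum of those terms of $F_{\L_i}-G_P$ that
do not belong to $\mathfrak p_i^c$. Such a term has total degree at
least $m$, and degree at most $c-1$ in the variables other than $x_i$.
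It is therefore divisible by $x_i^{m-c+1}$. Since $m-c+1\geq c$, we get
$D_i\in\mathfrak p_j^c$ for all $j\neq i$. Hence
$G'_P=G_P+D_1+\cdots+D_\rho$ satisfies
\begin{equation}\label{compatible}
G'_P\equiv G_P \pmod{\m_P^m},\qquad
G'_P\equiv F_{\L_i}\pmod{\mathfrak p_i^c}\quad (1\leq i\leq\rho).
\end{equation}

By Lemma \ref{lines} $(ii)$, the sets $\L\setminus\X$ are disjoint open
subsets of $\Lambda$, and $\I_\Lambda=\I_\L$ along $\L\setminus\X$. We
define a global section of $(\OO_{\P^n}/\I_\Lambda^c)(t)$ as follows.
On $\L\setminus\X$ it is given by the form of degree $t$ corresponding
to $F_\L$, and in a neighborhood of $P\in\X$ it is given by $G'_P$.
These definitions agree on overlaps by \eqref{compatible}.

Since $t\geq c(d+1)$, Lemma \ref{regular} gives
$H^1(\I_\Lambda^c(t))=0$. So our section lifts to some
$F'\in A_{\leq t}$. The stalk of $\I_\Lambda$ at $P$ is generated by
$K_P$, and thus
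\[
G_P-F'\in K_P^c+\m_P^m\qquad\text{for all } P\in\X .
\]
By Lemma \ref{onepoint}, for each $P$ there is an $E_P\in A_{\leq t}$
that is congruent to $G_P-F'$ modulo $\m_P^m$ and lies in $\m_Q^m$ for
all $Q\neq P$. We take $F=F'+\sum_PE_P$.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{decomposition}]
Theorem \ref{gluing} says that an element of $\bigoplus_PA/\m_P^m$ lies
in the image of $A_{\leq t}$ if it is annihilated by $\Rel_t(m\X_\L)$
for every $d$-line $\L$. Taking annihilators, we find that
$\Rel_t(m\X)=\sum_\L\Rel_t(m\X_\L)$. Since
$\Rel_t(\Z)\subseteq\Rel_t(m\X)$, Theorem \ref{independent} now gives
\[
\Rel_t(\Z)=\bigoplus_\L\Rel_t(\Z_\L).
\]
The dimensions of the summands are given by Lemma \ref{collinear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
For a $d$-line $\L$ and $1\leq e\leq m$, Lemma \ref{collinear} gives
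$\delta_{m\X_\L}(md-e)=\lambda(e)$, where
\begin{equation}\label{lambda}
\lambda(e)=\sum_{b\geq 0}\binom{n-2+b}{b}\big(e-1-(d-1)b\big)_+ .
\end{equation}
If $m\geq 2e+1$, then Theorem \ref{decomposition} applies in degrees
$md-e$ and $md-e-1$. With $\beta=\lfloor(e-1)/(d-1)\rfloor$, we obtain
\begin{align*}
\Delta\H_{m\X}(md-e)
&=\delta_{m\X}(md-e-1)-\delta_{m\X}(md-e)
 =r\big(\lambda(e+1)-\lambda(e)\big)\\
&=r\sum_{b=0}^{\beta}\binom{n-2+b}{b}=r\binom{n-1+\beta}{n-1}.
\end{align*}
This is \eqref{general}, and the first assertion is the case $e=1$.

If $m=2e$, we still have $\delta_{m\X}(md-e)=r\lambda(e)$. In the
presence of the conic, however, Corollary \ref{conic} gives
$\delta_{m\X}(md-e-1)>r\lambda(e+1)$. So the left side of
\eqref{general} exceeds the right side.
\end{proof}

\begin{exmp}
Let $\X$ be the four coordinate points of $\P^3$, so that $d=2$ and
$r=6$. For $m=5$ and $t=7$, Theorem \ref{decomposition} gives
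$\delta_{5\X}(7)=6\lambda(3)=24$. To confirm this, note that
$(I_{5\X})_7$ is spanned by the four monomials of degree $7$ whose
exponents are all at most $2$. Hence $\H_{5\X}(7)=120-4=116$, while
$\deg 5\X=140$.
\end{exmp}


\section{The case of \texorpdfstring{$\k$}{k}-configurations}
\label{sec:kconfig}

Let $\X=\X_1\cup\cdots\cup\X_a \subseteq \P^n$ be a $\k$-configuration
of type $\T=(\T_1,\ldots,\T_a)$. The set $\X'=\X\setminus\X_a$ is empty
or is a $\k$-configuration of type $(\T_1,\ldots,\T_{a-1})$, and it
misses $\HH_a$. Restriction to $\HH_a$ gives, for $m\geq 1$, an exact
sequence
\begin{equation}\label{residual}
0\to\I_\X^{m-1}\I_{\X'}(t-1)\to\I_{m\X}(t)\to\I_{m\X_a,\HH_a}(t)\to 0,
\end{equation}
where the last term is the ideal sheaf of the fat points $m\X_a$ inside
$\HH_a$. This yields the following known fact (see \cite{GHS:1}), which
allows us to apply Theorem \ref{maintheorem} with $d=\sigma(\T)$.

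\begin{lem}\label{kregularity}
A $\k$-configuration $\X$ of type $\T$ has $\reg I_\X=\sigma(\T)$.
\end{lem}

\begin{proof}
Put $d=\sigma(\T)$. Since $\X$ contains $d$ collinear points,
$\reg I_\X\geq d$. For the other inequality, use induction on $n$ and
$a$; the statement is clear in $\P^1$. By induction, $\I_{\X'}$ is
$(d-1)$-regular and $\I_{\X_a,\HH_a}$ is $d$-regular. Now
\eqref{residual} with $m=1$ gives $H^1(\I_\X(d-1))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $d=d_s$. By Theorem \ref{maintheorem} we have $m_0\leq 3$. By
Theorem \ref{decomposition} we have $\delta_{m\X}(md-1)=0$ for all
$m\geq 1$, so \eqref{count} is equivalent to $\delta_{m\X}(md-2)=r$.

Any $\k$-configuration of type $\T_a$ in a hyperplane is the last part
of one of type $\T$. Indeed, we can choose the other hyperplanes and
the sets $\X_i$ with $i<a$ freely, and then move each such $\X_i$ by a
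general automorphism of $\HH_i$. Iterating, any planar
$\k$-configuration of type $(d_1,\ldots,d_s)$ extends to one of type
$\T$. We distinguish three cases.

\medskip\noindent
\emph{Case 1: $d_s=s\geq 3$.} The top of $\T$ is $(1,2,\ldots,s)$.
Choose distinct points $P,P_2,Q_2,\ldots,P_s,Q_s$ on a smooth plane
conic, and let $\L_i$ be the line through $P_i$ and $Q_i$. Take $\{P\}$
as the first set of a planar configuration. For $2\leq i\leq s$, let
the $i$-th set consist of $P_i$, $Q_i$, and $i-2$ general points of
$\L_i$. This is a $\k$-configuration of type $(1,2,\ldots,s)$ with
$2d-1$ points on the conic. Extend it to type $\T$. By Theorem
\ref{maintheorem}, formula \eqref{count} fails for $m=2$, so $m_0=3$.

\medskip\noindent
\emph{Case 2: $d_s=s=2$.} By Lemma \ref{kregularity}, $\X$ consists of
$p\geq 3$ linearly independent points, so $r=\binom p2$. Since
$\Delta\H_\X(1)=p-1<r$, formula \eqref{count} fails for $m=1$. Take
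$\X$ to consist of coordinate points. A quadric is singular along $\X$
exactly when it involves none of the $p$ corresponding variables. Hence
$\H_{2\X}(2)=p(n+1)-\binom p2$, that is, $\delta_{2\X}(2)=r$. So
$m_0=2$.

\medskip\noindent
\emph{Case 3: $d_s>s$.} We first reduce to the plane. For any type
vector $\T = (\T_1,\ldots,\T_a)$, the numbers $\sigma(\T_i)$ increase
strictly, which gives $\alpha(\T_a)\geq a=\alpha(\T)$. If $n\geq 3$,
applying this repeatedly to the last entries shows that
$\alpha(\T_a)\leq s\leq d-1$. Thus $\X'$ is empty or
$\sigma(\T_{a-1})\leq d-2$, and in both cases $\I_{\X'}$ is
$(d-2)$-regular.

It follows that a line not contained in $\HH_a$ has at most $d-2$
points of $\X'$ and one point of $\X_a$. So $\X$ and $\X_a$ have the
same $d$-lines. Furthermore, $\I_\X^{m-1}\I_{\X'}$ is $(md-2)$-regular
by Theorem \ref{sidman}. By \eqref{residual}, the value
$\delta_{m\X}(md-2)$ is therefore unchanged when we replace
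$\X \subseteq \P^n$ by $\X_a\subseteq\HH_a$. We may thus assume that
$n=2$.

In the plane, \eqref{count} holds for $m=2$ when $d_s>s$, by
\cite[Theorem 3.1]{GSV}. It remains to consider $m=1$. Let $\tau$ be
the number of indices $i$ with $d_i=d_s-s+i$. By
\cite[Remark 2.12]{GSV}, we have $\Delta\H_\X(d-1)=\tau$ and
$1\leq r\leq\tau$. If $s=1$ or $d_{s-1}<d_s-1$, then $\tau=1=r$, and
$m_0=1$. Otherwise $\tau\geq 2$. Choose each $\X_i$ to miss the other
defining lines. Those lines then contain $d_1,\ldots,d_s$ points
respectively, and any other line contains at most $s<d$ points. So
$r=1\neq\tau$, and $m_0=2$.
\end{proof}


\section{Concluding Remarks}

The ideal $I_{m\X}$ is the symbolic power $I_\X^{(m)}$. Our results
characterize equality in the bound $\reg I_\X^{(m)}\leq m\reg I_\X$
that follows from \cite{C,GGP}, and they show that there is a gap below
it.

\begin{cor}\label{gap}
Let $\X\subseteq\P^n$ be a finite set with $\reg I_\X=d\geq 2$.
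\begin{enumerate}
\item[$(i)$] If $\X$ has a $d$-line, then $\reg I_\X^{(m)}=md$ for all
$m\geq 1$. For $m\geq 3$, the last nonzero value of $\Delta\H_{m\X}$ is
the number of $d$-lines.
\item[$(ii)$] If $\X$ has no $d$-line, then
$\reg I_\X^{(m)}\leq md-\lfloor (m-1)/2\rfloor$ for all $m\geq 1$.
Equality holds if $2d-1$ points of $\X$ lie on a smooth conic.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)$ We have $\delta_{m\X}(md-1)=0$, while
$\delta_{m\X}(md-2)\geq\delta_{m\X_\L}(md-2)=1$ for a $d$-line $\L$.
The second statement then follows from Theorem \ref{maintheorem}.

$(ii)$ Theorem \ref{decomposition} gives
$\delta_{m\X}(md-\lfloor(m+1)/2\rfloor)=0$, which is the inequality.
As there is no $d$-line, $d\geq 3$. So equality follows from Corollary
\ref{conic} for $m\geq 2$, and it is trivial for $m=1$.
\end{proof}

Geramita, Migliore, and Sabourin \cite{GMS} asked which Hilbert
functions occur for fat points when the Hilbert function of the support
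is prescribed. For the support function below, \cite[Theorem 5.4]{GSV}
produces at least $s+1$ possibilities when $m\geq s+1$. Using a similar
construction, we can answer the question exactly in high degrees.

\begin{cor}
Fix $s\geq 3$ and $m\geq 3$, and let $\X$ range over the finite subsets
of $\P^2$ with
$\H_\X(t)=\min\big(\binom{t+2}{2},\binom{s+1}{2}\big)$. Then exactly
$s+2$ functions occur as the restriction of $\H_{m\X}$ to
$t\geq ms-(m+1)/2$.
\end{cor}

\begin{proof}
These sets have regularity $s$. By Theorem \ref{decomposition}, the
restriction is determined by the number $r$ of $s$-lines, and it
determines $r=\delta_{m\X}(ms-2)$. By Lemma \ref{lines} $(iii)$, each
point lies on at most two $s$-lines. So $rs\leq 2\binom{s+1}{2}$, that
is, $0\leq r\leq s+1$.

Given such an $r$, take $r$ general lines. Let $\X$ consist of their
pairwise intersections, $s+1-r$ general points on each line, and
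$\binom{s+1-r}{2}$ general points of the plane. Then
$|\X|=\binom{s+1}{2}$, and each of the $r$ lines is an $s$-line. A
curve of degree $s-1$ through $\X$ would contain these lines, leaving a
curve of degree $s-1-r$ through $\binom{s+1-r}{2}$ general points.
There is no such curve, so $\X$ has the required Hilbert function. Any
further $s$-line would miss the intersection points, by Lemma
\ref{lines} $(iii)$. It would then contain three of the generally
chosen points, no two on the same one of the $r$ lines, which is
impossible. So $\X$ has exactly $r$ lines with $s$ points.
\end{proof}

\begin{rem}
We do not compute $\H_{m\X}(t)$ for $t<md-(m+1)/2$. Corollary
\ref{conic} shows that conics through $2d-1$ points of $\X$ begin to
contribute immediately below this bound. It would be interesting to
know whether, for large $m$, these conics and the $d$-lines together
account for $\delta_{m\X}(t)$ in a longer range of degrees.
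\end{rem}


\end{document}
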